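\documentclass[12pt]{article}
\usepackage{latexsym,times,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\pf}{\noindent(Proof) }
\newcommand{\pend}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{An Upper Bound Theorem for Flag Matroid Subdivisions --- Valuated Permutohedra and Peaks of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Speyer (2008) showed that a valuated matroid of rank $r$ on $n$ elements has at most $\binom{n-2}{r-1}$ maximal linearity domains. We prove the corresponding sharp bound for flag matroids of every type. For any set $R$ of ranks, the largest number of maximal cells in a subdivision of the uniform flag matroid polytope into flag matroid polytopes equals the number of permutations of $\{1,\dots,n-1\}$ whose peaks all lie in $R$. Neither regularity nor realizability is assumed. In particular, a valuated permutohedron has at most $(n-1)!$ maximal linearity domains. The proof extends Crapo's beta invariant to an additive invariant that is positive on every connected flag matroid. We also find the largest number of strips, in the sense of Fujishige and Hirai, of an M${}^\natural$-convex function on an arbitrary box.
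\end{abstract}

\section{Introduction}

Fujishige and Hirai \cite{FH} decomposed an M${}^\natural$-convex function into {\it strips}, one for each maximal linearity domain of its {\it compression}. For a valuated generalized matroid the strips are flag matroids, and their polytopes subdivide the permutohedron. Brandt, Eur, and Zhang \cite{BEZ} showed that every flag of tropical linear spaces, complete or not, gives a subdivision into flag matroid polytopes (also see \cite{JLLO}).

How many cells can such a subdivision have? For a single rank $r$ the answer is $\binom{n-2}{r-1}$, by Speyer \cite{Sp08} (see \cite{AFR,Has} for nonregular subdivisions). For the permutohedron, Harada, Horiguchi, Masuda, and Park \cite{HHMP} found a subdivision into $(n-1)!$ combinatorial cubes. Boretsky, Eur, and Williams \cite{BEW} asked about the face numbers of the finest subdivisions into Bruhat interval polytopes and found that the number of cells already varies for $n=4$. Knutson, Sanchez, and Sherman-Bennett \cite{KSS} counted the cells in a family of such subdivisions indexed by Coxeter elements.

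In the present paper we answer the question for every set $R$ of ranks. The maximum is the number of permutations of $\{1,\dots,n-1\}$ with all peaks in $R$. This is Speyer's number for one rank and $(n-1)!$ for the permutohedron. The general case cannot be reduced to that of the permutohedron by inserting the missing ranks, since a valuated flag need not have a completion, as Eur \cite{Eur} has shown.

We follow Speyer's strategy of finding an invariant that is additive over the cells and is at least one on each of them. For a matroid this is Crapo's beta invariant, which is the Schubert coefficient of a hook \cite{Sp09,BEST}. For a flag matroid we use the sum of the Schubert coefficients of Coxeter elements. (Another extension of the beta invariant, for two ranks, appears in \cite{DES}.) Nonnegativity of Schubert coefficients of matroids and flag matroids is treated in recent work of Larson and Stapledon \cite{LS} and Li \cite{Li}. We do not use those results. A bound on the number of cells requires {\sl strict} positivity, which is the main step here.

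Section~\ref{sec:pre} collects definitions and known facts. In Section~\ref{sec:beta} we construct the invariant, and in Section~\ref{sec:conn} we prove its strict positivity. Section~\ref{sec:ubt} contains the upper bound theorem, the extremal examples, and the bound for strips of M${}^\natural$-convex functions on boxes. We close with some remarks in Section~\ref{sec:end}.

\section{Definitions and Preliminaries}\label{sec:pre}

Let $E=[n]=\{1,\dots,n\}$ with $n\ge2$. We write $[a,b]$ for an interval of integers and $\chi_X$ for the characteristic vector of $X\subseteq E$. Let $V(X)$ be the space of vectors supported on $X$ with coordinate sum zero. For a polyhedron $Q$ let $\lin Q$ be the linear space parallel to its affine hull.

\subsection{Flag matroids and tilings}

The base polytope of a matroid $M$ on $E$ is denoted by $P(M)$. For an ordering $\sigma=(\sigma(1),\dots,\sigma(n))$ of $E$ let $B_M(\sigma)$ be the base found by the greedy algorithm. Crapo's invariant $\beta(M)$ is a nonnegative integer \cite{Crapo}. On at least two elements it is positive exactly when $M$ is connected. We have $\beta(U_{1,2})=1$, and $\beta(M)=\beta(M/e)+\beta(M\backslash e)$ if $e$ is neither a loop nor a coloop.

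Fix a nonempty set $R=\{r_1<\dots<r_\ell\}\subseteq[n-1]$ and put $r_{\ell+1}=n$. A {\it flag matroid of type} $R$ is a sequence $\bM=(M_1,\dots,M_\ell)$ of matroids on $E$ such that $M_j$ has rank $r_j$ and every flat of $M_j$ is a flat of $M_{j+1}$. Its polytope is
\[
P(\bM)=P(M_1)+\dots+P(M_\ell).
\]
The vertices of $P(\bM)$ are the points $z(\sigma)=\sum_j\chi_{B_{M_j}(\sigma)}$. The bases in this sum are nested, so they are determined by $z(\sigma)$. We call $\bM$ {\it connected} if $\dim P(\bM)=n-1$.

When all $M_j$ are uniform we write $\Delta(R,n)$ for $P(\bM)$. This is a hypersimplex if $\ell=1$ and a permutohedron if $R=[n-1]$. The flag matroid polytopes of type $R$ are exactly the base polytopes whose vertices are vertices of $\Delta(R,n)$ (see \cite{BGW}).

A {\it tiling} of a connected $P(\bM)$ is a family of polytopes of connected flag matroids of type $R$, called {\it cells}, that have union $P(\bM)$ and disjoint relative interiors. The cells need not meet face to face.

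\subsection{M${}^\natural$-convex functions and strips}\label{sec:strips}

Let $f$ be an M${}^\natural$-convex function on $\mathbb{Z}^E$ with a bounded, full-dimensional effective domain (see \cite{Murota}). For $w\in\mathbb{R}^E$ put
\[
D(\alpha,w)={\rm Arg}\min\{f(x)-\langle w,x\rangle\mid x(E)=\alpha\},
\]
and let $P_\alpha(w)$ be its convex hull. Every point of $D(\alpha,w)$ lies coordinatewise above a point of $D(\alpha-1,w)$ and below a point of $D(\alpha+1,w)$, as long as these levels meet the domain \cite{MS}. The {\it strips} of $f$ correspond to the sequences $(P_\alpha(w))_\alpha$ whose Minkowski sum has dimension $n-1$. These sums are the maximal linearity domains of the compression of $f$ \cite{FH}.

Suppose that ${\rm dom}(f)=\{0,1\}^E$, so that $f$ is a {\it valuated generalized matroid}. Then the sets $D(\alpha,w)$ are the base families of a flag matroid, and the $(n-1)$-dimensional sums $\sum_{r\in R}P_r(w)$ form a tiling of $\Delta(R,n)$ \cite{FH,BEZ}. We call it the tiling {\it induced by} $f$.

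\subsection{Intersection numbers}

Let $\varphi=(\varphi_\sigma)$ be a family of homogeneous integer polynomials of degree $d$ in variables $t_e$ $(e\in E)$, indexed by the orderings of $E$. We call $\varphi$ a {\it class} if $t_x-t_y$ divides $\varphi_\sigma-\varphi_{\sigma'}$ whenever $\sigma'$ is obtained from $\sigma$ by exchanging adjacent elements $x,y$. As in Postnikov's divided symmetrization \cite{Post}, put
\begin{equation}\label{eq:ds}
\langle\varphi\rangle=\sum_\sigma\frac{\varphi_\sigma}{\prod_{i=1}^{n-1}(t_{\sigma(i)}-t_{\sigma(i+1)})}.
\end{equation}
Let $\cS=(S_1,\dots,S_{n-d})$ be an ordered partition of $E$. Define ${\rm wt}(\varphi,\cS)$ by the same formula, summing only over the orderings that list $S_1,S_2,\dots$ in turn, and keeping only the factors in which $\sigma(i)$ and $\sigma(i+1)$ lie in one block. Let $C(\cS)$ be the cone of vectors that are constant on the blocks and weakly decreasing from block to block.

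A class defines an element of the Chow ring of the permutohedral toric variety. By localization \cite{Brion}, $\langle\varphi\rangle$ is its integral and ${\rm wt}(\varphi,\cdot)$ is its Minkowski weight. We use the following two facts. The second is the fan displacement rule of Fulton and Sturmfels \cite{FS}, applied to the diagonal of an $m$-fold product.
\begin{itemize}
\item[(T1)] $\langle\varphi\rangle$ is zero if $d<n-1$ and is an integer if $d=n-1$. All ${\rm wt}(\varphi,\cS)$ are integers.
\item[(T2)] Let $\varphi_1,\dots,\varphi_m$ be classes whose degrees sum to $n-1$, and let $v_1,\dots,v_m\in\mathbb{R}^E$ be generic. Then
\[
\langle\varphi_1\cdots\varphi_m\rangle=\sum c(\cS_1,\dots,\cS_m)\prod_{j}{\rm wt}(\varphi_j,\cS_j).
\]
The sum is over the tuples for which the sets $C(\cS_j)+v_j$ have a common point, and the coefficients are positive integers.
\end{itemize}

\section{The Beta Invariant of a Flag Matroid}\label{sec:beta}

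\subsection{Hook classes}

For $a,b\ge0$ let $s_{a,b}$ be the Schur function of the hook $(b+1,1^a)$, which has degree $a+b+1$. Put $s_{a,b}=0$ if $a<0$ or $b<0$. For a set $X$ of variables we have
\begin{equation}\label{eq:gf}
\prod_{x\in X}\frac{1+\xi x}{1-\eta x}=1+(\xi+\eta)\sum_{a,b\ge0}s_{a,b}(X)\,\xi^a\eta^b .
\end{equation}
Adding a variable $y$ and comparing coefficients gives
\begin{equation}\label{eq:add}
s_{a,b}(X,y)-s_{a,b}(X)=y\bigl(s_{a-1,b}(X)+s_{a,b-1}(X,y)+\delta(a,b)\bigr),
\end{equation}
where $\delta(0,0)=1$ and $\delta(a,b)=0$ otherwise.

For a matroid $M$ define $s_{a,b}[M]_\sigma=s_{a,b}(t_e\mid e\in B_M(\sigma))$. Exchanging two adjacent elements of $\sigma$ either preserves the greedy base or exchanges these elements in it. Hence $s_{a,b}[M]$ is a class. It is one of the tautological classes of \cite{BEST}.

\begin{lemma}\label{lem:rec}
Let $(M_1,\dots,M_m)$ be a flag matroid and let $\sum_j(a_j+b_j+1)=n-1$. If $e$ is neither a loop nor a coloop of any $M_j$, then
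\[
\Bigl\langle\prod_j s_{a_j,b_j}[M_j]\Bigr\rangle
=\sum_j\Bigl\langle\,\prod_{i<j}s_{a_i,b_i}[M_i\backslash e]\cdot\psi_j\cdot\prod_{i>j}s_{a_i,b_i}[M_i/e]\Bigr\rangle,
\]
where $\psi_j=s_{a_j-1,b_j}[M_j/e]+s_{a_j,b_j-1}[M_j\backslash e]+\delta(a_j,b_j)$. For a single matroid with a loop or a coloop the left-hand side is zero.
\end{lemma}
\pf By (T1) we may put $t_e=0$. Fix an ordering $\tau$ of $E\setminus\{e\}$. For $q=0,\dots,n-1$ let $\Phi_q$ be the value of the product when $e$ is inserted after the first $q$ elements of $\tau$. The insertion multiplies the reciprocal of the denominator in (\ref{eq:ds}) by $1/t_{\tau(q)}-1/t_{\tau(q+1)}$, with undefined terms omitted. So the numerator belonging to $\tau$ is
\[
\sum_{q=1}^{n-1}(\Phi_q-\Phi_{q-1})/t_{\tau(q)}.
\]
For a single matroid in which $e$ is a loop or a coloop, $\Phi_q$ does not depend on $q$. This gives the last assertion.

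For the first assertion, let $q_j$ be the least $q$ such that $\tau(1),\dots,\tau(q)$ span $e$ in $M_j$. The greedy base of $M_j$ is $B_{M_j/e}(\tau)\cup\{e\}$ for $q<q_j$, and it is $B_{M_j\backslash e}(\tau)=B_{M_j/e}(\tau)\cup\{\tau(q_j)\}$ for $q\ge q_j$. For a flag matroid we have $q_1\le\dots\le q_m$. We change the factors one at a time in this order and apply (\ref{eq:add}).
\pend

We say that a polyhedron {\it moves} $e$ if the $e$th coordinate is not constant on it.

\begin{lemma}\label{lem:wt}
All weights of $s_{a,b}[M]$ are nonnegative. Let $B$ be a base of $M$, and let $Q$ be a face of $P(M)$ of dimension $a+b+1$ containing $\chi_B$. Suppose that $Q$ moves at least $a+1$ elements of $B$ and at least $b+1$ elements of $E\setminus B$. Then there is an ordered partition $\cS$ with ${\rm wt}(s_{a,b}[M],\cS)>0$ and $C(\cS)^\perp=\lin Q$.
\end{lemma}
\pf Let $N$ be a matroid of rank $\rho$ on $a+b+2$ elements. Lemma~\ref{lem:rec} and induction show that $\langle s_{a,b}[N]\rangle$ equals $\beta(N)$ if $a=\rho-1$ and is zero otherwise. (This is Speyer's formula \cite{Sp09}.)

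Let $\cS$ have $n-d$ blocks, where $d=a+b+1$. Put
\[
N_i=M|(S_1\cup\dots\cup S_i)/(S_1\cup\dots\cup S_{i-1}),
\]
let $\rho_i$ be its rank, and let $J=\{i\mid |S_i|\ge2\}$. For an ordering that lists the blocks in turn, the greedy base of $M$ is the union of those of the $N_i$. Hence the left-hand side of (\ref{eq:gf}) factors over the blocks. Since $d=\sum_i(|S_i|-1)$, by (T1) only the part of degree $|S_i|-1$ of the $i$th factor contributes. Therefore the weight is the coefficient of $\xi^a\eta^b$ in
\[
(\xi+\eta)^{|J|-1}\prod_{i\in J}\beta(N_i)\,\xi^{\rho_i-1}\eta^{|S_i|-\rho_i-1}.
\]
It is nonnegative. It is positive if all $N_i$ are connected, $\sum_{J}\rho_i\ge a+1$, and $\sum_J(|S_i|-\rho_i)\ge b+1$.

Now let $\cS$ consist of the level sets of a generic vector in the normal cone of $Q$. Then the $N_i$ are the connected components of the matroid of $Q$, and $Q$ moves exactly the elements of $\bigcup_JS_i$. So the three conditions hold.
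\pend

\subsection{Peaks and hills}

Let $\pi$ be a permutation of $[n-1]$ and put $\pi(0)=\pi(n)=0$. A position $k\in[n-1]$ is a {\it peak} if $\pi(k-1)<\pi(k)>\pi(k+1)$. Let $\mathcal{A}(R)$ be the set of permutations with all peaks in $R$, and put
\[
p(n,R)=|\mathcal{A}(R)|.
\]

A {\it chain of hills} $H$ is a partition of $[n-1]$ into intervals $[c_j-a_j,c_j+b_j]$, called hills, with marked {\it summits} $c_1<c_2<\cdots$. Let $A(H)$ be the set of permutations that increase on every $[c_j-a_j,c_j]$ and decrease on every $[c_j,c_j+b_j]$. Put
\[
F_H=\prod_j s_{a_j,b_j}(x_1,\dots,x_{c_j}).
\]
Suppose that all summits lie in $R$, and let $\bM$ have type $R$. For each $\sigma$, substitute the $t_e$ for $x_1,\dots,x_n$ in an order in which all the bases $B_{M_j}(\sigma)$ are initial segments. This gives a class $F_H[\bM]$ of degree $n-1$, which is a product of hook classes. By Lemma~\ref{lem:wt} and (T2),
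\begin{equation}\label{eq:nonneg}
\langle F_H[\bM]\rangle\ge0 .
\end{equation}

\begin{lemma}\label{lem:unif}
If $\bM$ is uniform, then $\langle F_H[\bM]\rangle=|A(H)|$.
\end{lemma}
\pf In a permutation of $A(H)$ the value $1$ stands at the left end of a hill with $a_j>0$, at the right end of a hill with $b_j>0$, or on a hill with $a_j=b_j=0$. Deleting this position shifts the later summits down by one and leaves the earlier ones unchanged. Since $U_{c,n}/e=U_{c-1,n-1}$ and $U_{c,n}\backslash e=U_{c,n-1}$, the resulting recursion for $|A(H)|$ is that of Lemma~\ref{lem:rec}. Both sides equal $1$ for $n=2$.
\pend

\begin{lemma}\label{lem:part}
Let $H_0$ be a chain of hills whose set of summits is $R$. Then $\mathcal{A}(R)$ has a partition into sets $A(H_0),A(H_1),\dots,A(H_m)$ such that all summits of all $H_i$ lie in $R$.
\end{lemma}
\pf A permutation belongs to $\mathcal{A}(R)$ if and only if it increases on $[1,r_1]$, decreases on $[r_\ell,n-1]$, and for each $j<\ell$ decreases on $[r_j,v_j]$ and increases on $[v_j,r_{j+1}]$ for some $v_j\in[r_j,r_{j+1}]$. The $v_j$ are unique.

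Call $Y_j\subseteq[r_j,r_{j+1}]$ a {\it piece} if it is a pair $\{c,c+1\}$ or one of the singletons $\{r_j\}$, $\{r_{j+1}\}$. The condition $v_j\in\{c,c+1\}$ says that the permutation decreases on $[r_j,c]$ and increases on $[c+1,r_{j+1}]$. Given pieces $Y_1,\dots,Y_{\ell-1}$, cut $[n-1]$ in the middle of every pair. The conditions $v_j\in Y_j$ prescribe all ascents and descents within the resulting intervals, and each position outside $R$ has a neighbor that is prescribed to be larger. A prescribed descent is directly followed by a prescribed ascent only if $Y_{j-1}=Y_j=\{r_j\}$ for some $j$. If this does not occur, the conditions define a set $A(H)$ with summits in $R$.

The chain $H_0$ corresponds to pairs $Y_1^0,\dots,Y^0_{\ell-1}$. Extend $Y^0_j$ to a partition $\mathcal{Y}_j$ of $[r_j,r_{j+1}]$ into pieces. Let $\mathcal{Y}'_j$ be the partition into pieces that begins with $\{r_j,r_j+1\}$. Then $\prod_j[r_j,r_{j+1}]$ is partitioned into $\prod_jY_j^0$ and the sets
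\[
Y^0_1\times\dots\times Y^0_{j-1}\times Y_j\times Y'_{j+1}\times\dots\times Y'_{\ell-1}
\qquad(Y_j\in\mathcal{Y}_j\setminus\{Y_j^0\},\ Y'_i\in\mathcal{Y}'_i).
\]
In such a product the $i$th factor can be $\{r_i\}$ only for $i=j$, and then the preceding factor, if any, is a pair.
\pend

\begin{lemma}\label{lem:indep}
The polynomial $F_R=\sum_iF_{H_i}$ is the same for all partitions of $\mathcal{A}(R)$ into sets $A(H_i)$.
\end{lemma}
\pf Let $\partial_k$ be the divided difference in $x_k$ and $x_{k+1}$. The factor $s_{a,b}(x_1,\dots,x_c)$ is the Schubert polynomial of a Grassmannian permutation \cite{Mac}. The reduced words of this permutation, read from the right, are the orderings of $[c-a,c+b]$ that start at $c$ and proceed outward on both sides. So the factor, and every polynomial derived from it by divided differences, is symmetric in $x_k,x_{k+1}$ for $k\notin[c-a,c+b]$.

It follows that each $\partial_k$ acts on at most one factor of $F_H$. Hence $\partial_{k_1}\cdots\partial_{k_{n-1}}F_H$ equals $1$ if $k_i\mapsto i$ is a permutation in $A(H)$, and equals $0$ for every other word. The numbers $\partial_{k_1}\cdots\partial_{k_{n-1}}F_R$ therefore depend only on $R$. They determine a homogeneous polynomial of degree $n-1$, because only constants are annihilated by all $\partial_k$ $(k\ge1)$.
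\pend

The proof shows that $F_R$ is the sum of the Schubert polynomials of the Coxeter elements of the symmetric group on $[n]$ whose descents lie in $R$. We define the {\it beta invariant} of $\bM$ by
\begin{equation}\label{eq:beta}
\beta(\bM)=\langle F_R[\bM]\rangle=\sum_i\langle F_{H_i}[\bM]\rangle,
\end{equation}
using any partition given by Lemma~\ref{lem:part}. For $\ell=1$ this is Crapo's invariant.

\begin{theorem}\label{th:add}
The uniform flag matroid of type $R$ has beta invariant $p(n,R)$. If $P(\bM_1),\dots,P(\bM_k)$ form a tiling of $P(\bM)$, then $\beta(\bM)=\sum_i\beta(\bM_i)$.
\end{theorem}
\pf The first assertion follows from Lemma~\ref{lem:unif}.

For a pointed cone $T\subseteq V(E)$ let $\Lambda(T)=\int_Te^{\langle t,x\rangle}dx$, with the measure normalized by the lattice $V(E)\cap\mathbb{Z}^E$. Recall that $\Lambda$ extends to a valuation, with values in rational functions, that vanishes on cones containing a line. Recall also that polarity preserves linear relations among indicator functions of cones (see \cite{Barv}).

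Let $T_z$ be the tangent cone of $P(\bM)$ at a vertex $z$. Its polar is the union of the chambers $C(\sigma)$ with $z(\sigma)=z$, which overlap only in lower dimension. The polar of $C(\sigma)$ is generated by the lattice basis $\chi_{\sigma(i+1)}-\chi_{\sigma(i)}$ $(i\in[n-1])$. Hence
\[
\Lambda(T_z)=\sum_{\sigma:\,z(\sigma)=z}\ \prod_{i=1}^{n-1}\frac{1}{t_{\sigma(i)}-t_{\sigma(i+1)}} .
\]
The polynomial $F_R[\bM]_\sigma$ depends only on the point $z=z(\sigma)$. Writing it as $F_R(z)$, we get $\beta(\bM)=\sum_zF_R(z)\Lambda(T_z)$.

Every vertex of a cell is a vertex of $\Delta(R,n)$ and hence of $P(\bM)$. The tangent cones of the cells containing $z$ cover $T_z$ and have disjoint interiors, so their integrals sum to $\Lambda(T_z)$.
\pend

\section{Connected Flag Matroids}\label{sec:conn}

A flag matroid may be connected although none of its constituents is. We show that one can nevertheless choose complementary faces of the constituents that satisfy Lemma~\ref{lem:wt} for a suitable chain of hills.

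\subsection{Exchange graphs and clusters}

Let $\bM$ be connected. Fix a vertex $z$ of $P(\bM)$, with bases $B_1\subset\dots\subset B_\ell$. Put $B_0=\emptyset$, $B_{\ell+1}=E$, and $E_j=B_{j+1}\setminus B_j$ for $0\le j\le\ell$. The elements of $E_j$ are said to have {\it level} $j$.

We identify an arc $(x,y)$ with the vector $\chi_y-\chi_x$. Let $G_j$ be the set of arcs $(x,y)$ such that $x\in B_j$, $y\notin B_j$, and $B_j-x+y$ is a base of $M_j$. These arcs generate the tangent cone $T_j$ of $P(M_j)$ at $\chi_{B_j}$. Let $G$ be the graph on $E$ formed by the arcs that span extreme rays of $T_1+\dots+T_\ell$, which is the tangent cone of $P(\bM)$ at $z$. Every arc raises the level, and we have the following.
\begin{itemize}
\item[(G1)] $G$ is connected as an undirected graph.
\item[(G2)] An arc of $G$ from $E_i$ to $E_k$ belongs to $G_j$ for all $i<j\le k$.
\item[(G3)] If $(x,y)\in G_j$, then $G$ has a directed path from $x$ to $y$.
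\end{itemize}
Indeed, (G1) holds because $\bM$ is connected. For (G2), the other end of the corresponding edge is a rearrangement of $z$ that differs from $z$ in two coordinates, so it is obtained by exchanging them. For (G3), write $\chi_y-\chi_x$ as a nonnegative combination of arcs of $G$. This is a flow from $x$ to $y$.

A {\it cluster of level} $j$ is a connected component of the induced graph $G[B_{j+1}]$ that meets $E_j$. Let $k_j$ be the number of these clusters. Then $k_0=r_1$, $k_\ell=1$, and $1\le k_j\le|E_j|$. The {\it children} of a cluster $K$ of level $j\ge1$ are the components of $G[K\cap B_j]$. They are clusters of lower levels, and every cluster other than $E$ is a child of exactly one cluster. A child of $K$ is {\it fresh} if its level is $j-1$ and {\it stale} otherwise.

Put
\begin{equation}\label{eq:ab}
a_j=k_{j-1}-1,\qquad b_j=|E_j|-k_j\qquad(j=1,\dots,\ell).
\end{equation}
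The intervals $[r_j-a_j,r_j+b_j]=[r_j-k_{j-1}+1,\,r_{j+1}-k_j]$ partition $[n-1]$. So they form a chain of hills $H_0$ whose set of summits is $R$.

\subsection{Complementary faces}

\begin{lemma}\label{lem:faces}
There are faces $Q_j$ of $P(M_j)$ containing $\chi_{B_j}$ $(j=1,\dots,\ell)$ such that
\begin{itemize}
\item[{\rm(a)}] $\dim Q_j=a_j+b_j+1$ and $\lin Q_1\oplus\dots\oplus\lin Q_\ell=V(E)$, and
\item[{\rm(b)}] $Q_j$ moves at least $a_j+1$ elements of $B_j$ and at least $b_j+1$ elements of $E\setminus B_j$.
\end{itemize}
\end{lemma}
\pf Let $K$ be a cluster of level $j\ge1$. Call its children and the elements of $K\cap E_j$ the {\it items} of $K$. An arc of $G$ between different items goes from a child to an element. Since $K$ is connected, we can order the items so that each item after the first is adjacent in $G$ to an earlier one. We start with a fresh child if there is one, and with an element otherwise. Fix a linear order $\prec$ on $E$ that increases with the level and agrees with the order of items on every such set $K\cap E_j$.

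A stale child $L$ of $K$ is never the first item. Let $y_L$ be the earliest element of $K\cap E_j$ adjacent to $L$, and choose an arc $(x_L,y_L)$ of $G$ with $x_L\in L$. Then $y_L$ precedes $L$ among the items. We call this arc the {\it link} of $L$.

{\it Step 1: a face of $T_j$ that splits over the clusters.} Let $L$ be a stale cluster of level $j-1$, and let $k>j$ be the level of its parent. By (G2) its link belongs to $G_j$. Consider any $(x_L,y)\in G_j$. The path given by (G3) leaves $L$ by an arc with some head $y'$. Since $L$ is a component of $G[B_k]$, the level of $y'$ is at least $k$. If it equals $k$, then $y'$ lies in the parent of $L$. In either case $y_L\preceq y'\preceq y$.

For $y\notin B_{j+1}$ let $w(y)>0$ be the position of $y$ in $\prec$. Put $w(x_L)=w(y_L)$ for every stale cluster $L$ of level $j-1$, and put $w=0$ elsewhere. Then $w(x)\le w(y)$ for all $(x,y)\in G_j$. Equality holds exactly for the links of these clusters and for the arcs with head in $E_j$. By (G3), each arc of the latter kind lies inside a cluster of level $j$.

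For a cluster $K$ of level $j$ let $T(K)$ be the cone generated by the arcs of $G_j$ inside $K$. The cones $T(K)$ and the links just considered thus generate a face of $T_j$. The elements $x_L$ are distinct and lie in no cluster of level $j$. So this face is the {\sl direct} sum of the cones $T(K)$ and the rays of these links.

{\it Step 2: a face of $T(K)$.} Let $W_K$ be spanned by the spaces $V(L)$ for the children $L$ of $K$ and by the links of the stale children. By (G2),
\begin{equation}\label{eq:span}
\lin T(K)+W_K=V(K).
\end{equation}
Give the elements of $K\cap B_j$ distinct negative values $w'(x)$, with larger values on earlier children. For $y\in K\cap E_j$ put $w'(y)=0$ if $y$ is the first item, and put
\[
w'(y)=\max\{w'(x)\mid(x,y)\in G_j\}
\]
otherwise. Then $w'(x)\le w'(y)$ on all arcs of $G_j$ inside $K$, so the arcs with equality generate a face $T^0(K)$ of $T(K)$. Exactly one of these arcs enters each $y\in K\cap E_j$ that is not the first item, and by (G2) it comes from an earlier item.

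Each of these arcs, and each link of a stale child, attaches a different item to an earlier item. Together they form a forest on the items. Hence $\lin T^0(K)\cap W_K=\{0\}$, and the links are independent modulo $\bigoplus_LV(L)$.

Let $T^1(K)$ be a maximal face of $T(K)$ that contains $T^0(K)$ and satisfies $\lin T^1(K)\cap W_K=\{0\}$. The faces covering a proper face of a cone span the linear hull of the cone. So (\ref{eq:span}) and maximality give
\begin{equation}\label{eq:compl}
\lin T^1(K)\oplus W_K=V(K).
\end{equation}
If $K$ has $\phi(K)$ fresh children, it follows that
\begin{equation}\label{eq:dim}
\dim T^1(K)=|K\cap E_j|+\phi(K)-1 .
\end{equation}
The cone $T^1(K)$ moves every element of $K\cap E_j$ that is not the first item. It also moves an element of every fresh child $L$. Otherwise $\chi_L$ would be orthogonal to both summands in (\ref{eq:compl}), which is impossible since $\emptyset\ne L\subsetneq K$.

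{\it Step 3: the faces $Q_j$.} Take the sum of the cones $T^1(K)$ for the clusters of level $j$ and the rays of the links of the stale clusters of level $j-1$. By Step~1 it is a face of $T_j$. Let $Q_j$ be the corresponding face of $P(M_j)$.

Every cluster of level $j-1$ is either fresh or stale, so (\ref{eq:dim}) gives
\[
\dim Q_j=|E_j|-k_j+k_{j-1}=a_j+b_j+1.
\]
These dimensions sum to $n-1$. The space $\sum_j\lin Q_j$ contains all links. By (\ref{eq:compl}) and induction on the level it contains $V(K)$ for every cluster $K$, including $K=E$. This proves (a).

The face $Q_j$ moves an element of each of the $k_{j-1}=a_j+1$ clusters of level $j-1$. For each cluster $K$ of level $j$ it moves all but at most one element of $K\cap E_j$, which accounts for $b_j$ elements outside $B_j$. To find one more, take any cluster $L$ of level $j-1$. If $L$ is fresh, the first item of its parent $K$ is a child, so all of $K\cap E_j$ is moved. If $L$ is stale, then $Q_j$ moves $y_L\notin B_{j+1}$. This proves (b).
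\pend

\begin{theorem}\label{th:pos}
Every connected flag matroid $\bM$ satisfies $\beta(\bM)\ge1$.
\end{theorem}
\pf Let $H_0$ be given by (\ref{eq:ab}). By Lemma~\ref{lem:part}, (\ref{eq:beta}), and (\ref{eq:nonneg}) we have $\beta(\bM)\ge\langle F_{H_0}[\bM]\rangle$.

Lemmas~\ref{lem:faces} and \ref{lem:wt} give ordered partitions $\cS_j$ with ${\rm wt}(s_{a_j,b_j}[M_j],\cS_j)>0$ and $\bigoplus_jC(\cS_j)^\perp=V(E)$. Choose $q_j$ in the relative interior of $C(\cS_j)$. The translates $C(\cS_j)-q_j$ meet transversally at the origin. Hence the sets $C(\cS_j)+v_j$ still have a common point for generic $v_j$ close to $-q_j$. In the formula (T2) for $\langle F_{H_0}[\bM]\rangle$ this term is a positive integer, and all other terms are nonnegative.
\pend

\section{The Upper Bound Theorem}\label{sec:ubt}

\subsection{Flag matroid polytopes and valuated permutohedra}

For positive numbers $\gamma_1,\dots,\gamma_{n-1}$ define
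\begin{equation}\label{eq:g}
g_n(X)=\sum_{i=1}^{n-1}\gamma_i\,|X\cap[i]|^2\qquad(X\subseteq[n]).
\end{equation}
This is a laminar convex function and hence is M${}^\natural$-convex \cite{Murota}. The following is our main result.

\begin{theorem}\label{th:main}
Let $\emptyset\ne R\subseteq[n-1]$.
\begin{itemize}
\item[{\rm(i)}] If $\bM$ is a connected flag matroid of type $R$, every tiling of $P(\bM)$ has at most $\beta(\bM)$ cells. Equality holds if and only if every cell has beta invariant $1$.
\item[{\rm(ii)}] The largest number of cells in a tiling of $\Delta(R,n)$ is $p(n,R)$, the number of permutations of $[n-1]$ with all peaks in $R$. It is attained by the tiling induced by $g_n$.
\end{itemize}
\end{theorem}
\pf Theorems~\ref{th:add} and \ref{th:pos} give (i) and the upper bound in (ii). Let $c(n,R)$ be the number of cells induced by $g_n$. We show that $c(n,R)\ge p(n,R)$ by induction on $n$. Both numbers are $1$ for $n=2$.

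For $n\ge3$ and $r\in R$ put
\[
R_r=\bigl(\{k\mid k\in R,\ k\le r\}\cup\{k-1\mid k\in R,\ k\ge r\}\bigr)\cap[n-2].
\]
The largest value of a permutation in $\mathcal{A}(R)$ stands at some $r\in R$. After it is deleted, its neighbors are allowed to be peaks, and the conditions on the other positions are unchanged. Hence
\[
p(n,R)=\sum_{r\in R}p(n-1,R_r).
\]

Fix $w'\in\mathbb{R}^{n-1}$. For $0\le k\le n-1$ let $m_k$ be the minimum of $g_{n-1}(Y)-w'(Y)$ over the $k$-subsets of $[n-1]$, and let $D_k$ be the family of minimizers. The sequence $(m_k)$ is convex, since aggregation preserves M${}^\natural$-convexity \cite{Murota}. So
\[
\theta_k=m_{k-1}-m_k-(2k-1)\gamma_{n-1}
\]
is strictly decreasing in $k$. Note that $g_n(X)=g_{n-1}(X\setminus\{n\})+\gamma_{n-1}|X\setminus\{n\}|^2$. For $w=(w',\theta_r)$, the minimizers of $g_n(X)-w(X)$ among the $k$-subsets of $[n]$ are therefore
\begin{itemize}
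\item the members of $D_k$ if $k<r$,
\item the sets $Y\cup\{n\}$ with $Y\in D_{k-1}$ if $k>r$, and
\item the sets of both kinds if $k=r$.
\end{itemize}
Suppose that $w'$ defines a cell of the tiling of $\Delta(R_r,n-1)$. Then $\lin\sum_{k\in R}P_k(w)$ contains $V([n-1])$ and a vector with nonzero $n$th coordinate. So $w$ defines a cell of the tiling of $\Delta(R,n)$. This cell determines $r$ and the families $D_k$ $(k\in R_r)$. Hence $c(n,R)\ge\sum_{r\in R}c(n-1,R_r)$.
\pend

For example, we have
\[
p(n,\{r\})=\binom{n-2}{r-1},\qquad p(n,\{1,n-1\})=2^{n-2},
\]
and $p(n,[r,r'])=(n-1)!/(r!\,(n-r')!)$ for $r<r'$. For $R=[n-1]$ we obtain the following.

\begin{corollary}\label{cor:perm}
Every subdivision of the permutohedron in $\mathbb{R}^n$ into sub-permutohedra, that is, into polytopes of complete flag matroids, has at most $(n-1)!$ maximal cells. In particular, a valuated generalized matroid on $n$ elements has at most $(n-1)!$ flag-matroid strips. Both bounds are attained.
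\end{corollary}

Bruhat interval polytopes are sub-permutohedra. So the subdivision of \cite{HHMP} has the largest number of cells among all subdivisions of the permutohedron into Bruhat interval polytopes.

\subsection{Strips of M${}^\natural$-convex functions on boxes}

For complete flags $\beta(\bM)$ is the mixed volume of $P(M_1),\dots,P(M_{n-1})$. This suggests the following extension of Corollary~\ref{cor:perm} beyond the unit cube.

\begin{theorem}\label{th:box}
Let $u_1,\dots,u_n$ be positive integers with sum $N$. The largest number of strips of an M${}^\natural$-convex function with effective domain $[0,u_1]\times\dots\times[0,u_n]$ is
\begin{equation}\label{eq:box}
u_1u_2\cdots u_n\,\frac{(N-1)!}{(N-n+1)!}.
\end{equation}
\end{theorem}
\pf For integral base polytopes $P_1,\dots,P_{N-1}$ let $\mu$ be the sum of the coefficients of the squarefree monomials in the polynomial ${\rm Vol}_{n-1}(\sum_\alpha\lambda_\alpha P_\alpha)$. Here a fundamental domain of the lattice has volume one. Each coefficient is a normalized mixed volume. It is a nonnegative integer, and it is positive if the $n-1$ polytopes concerned contain linearly independent segments, one in each \cite{Sch}. For every positive $\lambda$ the polytopes $\sum_\alpha\lambda_\alpha P_\alpha(w)$ of the strips subdivide the corresponding sum of the sections of the box. So the sum of $\mu$ over all strips is a number $\mu_0$ that depends only on the box.

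{\it Step 1: every strip has $\mu\ge1$.} By Rado's theorem on independent partial transversals \cite{Oxley}, it suffices to show that
\begin{equation}\label{eq:rado}
\dim\sum_{\alpha\in J}P_\alpha(w)+(N-1-|J|)\ge n-1\qquad(J\subseteq[N-1]).
\end{equation}
We have $\lin\sum_{\alpha\in J}P_\alpha(w)=\bigoplus_XV(X)$ for some partition of $E$ into blocks $X$. Let $k<l$ be consecutive members of $J\cup\{0,N\}$. For each block, $x(X)$ is constant on $P_k(w)$ and on $P_l(w)$. By the monotonicity recalled in Section~\ref{sec:strips}, it lies between these two integers on all intermediate levels, and the two integers differ for at most $l-k$ blocks. Hence the intermediate levels together raise the dimension by at most $l-k-1$. Summing over all such pairs gives (\ref{eq:rado}). Thus there are at most $\mu_0$ strips.

{\it Step 2: the value of $\mu_0$.} Take $f_0(x)=\sum_i\sum_{k=1}^{x(i)}c(i,k)$, where the $N$ numbers $c(i,k)$ increase with $k$ and are linearly independent over $\mathbb{Q}$. A vector $w$ divides the pairs $(i,k)$ into groups according to the value of $c(i,k)-w(i)$. Form the bipartite graph on $E$ and the groups in which $(i,k)$ is an edge joining $i$ to its group. By linear independence this graph is a forest.

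A group with $m$ members gives $m-1$ consecutive polytopes $P_\alpha(w)$ that are translates of the hypersimplices on its $m$ coordinates. All other $P_\alpha(w)$ are points. So $w$ defines a strip exactly when the graph is a tree. Every partition of the pairs whose graph is a tree arises from exactly one $w$ modulo constants. The hypersimplices on $m$ coordinates have normalized mixed volume $(m-1)!$ \cite{Post}, so such a strip has $\mu=\prod(m-1)!$, with one factor for each group.

Therefore $\mu_0$ counts the permutations $\kappa$ of the $N$ pairs whose cycles, taken as groups, give a tree. Fix a permutation $\tau$ whose cycles are the sets $\{i\}\times[u_i]$. The condition says that $\kappa$ has $N-n+1$ cycles and that $\kappa\tau$ is an $N$-cycle. Equivalently, the cycles of $\tau$ form a noncrossing partition of the $N$-cycle $\kappa\tau$ and are oriented along it \cite{Biane}.

By Kreweras's formula \cite{Kre}, each of the $(N-1)!$ cycles of length $N$ has $N!/(N-n+1)!$ noncrossing partitions into labeled blocks of sizes $u_1,\dots,u_n$. There are $N!/(u_1\cdots u_n)$ permutations with labeled cycles of these sizes, and they are all conjugate. Double counting shows that $\mu_0$ equals (\ref{eq:box}).

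{\it Step 3: the bound is attained.} Put $g(x)=\sum_{i<n}x([i])^2$ and $f=f_0+\varepsilon g$. This is again a laminar convex function. Let $w$ define a strip of $f_0$ and fix $w'\in\mathbb{R}^E$. For small $\varepsilon>0$ the minimizers of $f$ at $w+\varepsilon w'$ on level $\alpha$ are the minimizers of $g(x)-\langle w',x\rangle$ on the set $D(\alpha,w)$ of $f_0$.

Consider a group with set of coordinates $X$. On its levels the points are $x^0+\chi_Y$, with $Y\subseteq X$ and $x^0$ fixed. Up to an affine function and a multiple of $|Y|^2$, the function $g(x^0+\chi_Y)$ has the form (\ref{eq:g}) on $X$. By Theorem~\ref{th:main} it has $(|X|-1)!$ strips. Since the graph is a tree, the restrictions of $w'$ to the groups can be prescribed independently up to constants. So the strip of $f_0$ splits into $\prod(m-1)!$ strips of $f$, and $f$ has $\mu_0$ strips in all.
\pend

\section{Concluding Remarks}\label{sec:end}

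We have determined the largest number of maximal cells in a flag matroid subdivision for every set of ranks, and the largest number of strips of an M${}^\natural$-convex function on every box. The single quadratic function (\ref{eq:g}) is extremal for all sets of ranks at once.

Our results concern maximal cells only. It remains open whether (\ref{eq:g}) also maximizes the number of faces of each lower dimension, which would be the analogue for flags of Speyer's $f$-vector conjecture \cite{Sp08}. It would also be useful to describe the flag matroids with beta invariant $1$. By Theorem~\ref{th:main} they play the role that series-parallel matroids play for a single rank.

\end{document}
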